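# Path length exponents of recurrence-based phase space networks constructed from chaotic time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiang, Zhang, Xu and Small observed numerically that the average path length $L(N)$ of a phase space network grows as a power of the time series length $N$, with different exponents for periodic and chaotic flows. We determine the exponent for every exponentially mixing hyperbolic strange attractor of a three-dimensional flow. The network is built from one deterministic orbit, with almost any sampling step and a fixed, sufficiently large number of neighbors. Globally, there is a unique giant component, on which $L(N)=N^{\beta}$ up to logarithmic factors. The exponent solves $\beta D_{1+\beta}=1$, where $D_q$ are the Rényi dimensions, and satisfies $1/3<\beta<1/2$. The typical distance and the diameter have exponents $1/D_1$ and $1/D_\infty$. Locally, the exponent at an unstable periodic orbit is an explicit function of its Floquet exponents.

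> Linking each state of a time series to a few of its nearest neighbors discards all lengths and all time labels. We prove that counting links in the resulting graph still recovers the generalized dimensions $D_q$, $q\ge1$, of a hyperbolic chaotic attractor. Gaps between the sheets of the attractor confine paths to the sheet on which they start, and densely visited sheets take many links to cross. These sheets dominate the average, which is therefore in general much larger than the distance between two typical nodes.

## I. Introduction

Network representations of time series include cycle networks [1], $\varepsilon$-recurrence networks, and the adaptive nearest neighbor networks of Xu, Zhang and Small [2], also called phase space networks. Reviews are given in Ref. [3].

Xiang *et al.* [4] studied phase space networks of the Rössler system. They fitted the average path length by powers of $N$, with exponents $0.96$ and $1.00$ in two periodic regimes and $0.67$ and $0.43$ in two chaotic ones. They also found that vertex properties respond to unstable periodic orbits. This left open whether a limiting exponent exists and which invariant of the dynamics it measures.

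For $\varepsilon$-recurrence networks, Donner *et al.* [5] related clustering to dimension, and Donges *et al.* [6] described path lengths through a continuum approximation. Path lengths of chaotic recurrence networks have also been studied numerically [7].

The closest rigorous result is due to Alamgir and von Luxburg [8]. They considered independent points with a Lipschitz density bounded away from zero on a domain in $\mathbb R^d$. They proved that distances in the $k$-nearest neighbor graph scale as $(N/k)^{1/d}$, and identified the limiting metric, when $k$ grows faster than $\log N$. For Poisson points, percolation [9] and metric distortion [10] have been studied at fixed $k$, as has the giant component of fixed-radius graphs [11]. These results concern independent points with a density. A chaotic time series is deterministic, and its distribution is singular and usually multifractal. To our knowledge, no formula for the exponent was known in this case.

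We borrow several tools. The relation between moments of neighbor radii and $D_q$ is the fixed-mass principle of Badii and Politi and of Grassberger [12]. The dimension spectrum of conformal hyperbolic flows is due to Pesin and Sadovskaya [13]. We also use the metrization theorem of Macías and Segovia [14], Margulis's thickening argument, and the hierarchical decomposition of sparse defects developed by Gács and by Durand, Romashchenko and Shen [15].

Section II states the result and develops the estimates. Section III derives the global and local network characteristics, Sec. IV compares them with the periodic case, and Sec. V concludes.

## II. Quantitative theory of recurrence-based phase space networks

Let $\varphi^t$ be a $C^3$ flow on a three-dimensional manifold. Let $\Lambda$ be a *hyperbolic strange attractor*: a transitive, uniformly hyperbolic attractor with empty interior and one-dimensional stable and unstable bundles. Let $\mu$ be its natural (SRB) measure, and let $h>0$ be the sampling step. We make two assumptions.

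**(H1)** Correlations of Lipschitz functions decay exponentially:
$$\Big|\int f\,(g\circ\varphi^t)\,d\mu-\int f\,d\mu\int g\,d\mu\Big|\le Ce^{-ct}\|f\|_{\rm Lip}\|g\|_{\rm Lip}.$$

**(H2)** For some $C$, we have $|jh-T|\ge e^{-Cj}$ for every integer $j\ge1$ and every period $T$, not necessarily least, of a closed orbit in $\Lambda$.

Assumption (H1) holds whenever the stable bundle is $C^{1+\text{Hölder}}$ and the stable and unstable foliations are not jointly integrable. In particular, it holds on nonempty open sets of vector fields [16]. Assumption (H2) holds for almost every $h$ by the Borel–Cantelli lemma, because the number of periods below $t$ grows at most exponentially.

We suppose that the delay map embeds a neighborhood of $\Lambda$ in $\mathbb R^{d_e}$. Write $d$ for the resulting Euclidean distance and $B(x,r)$ for closed balls in $\Lambda$.

The network is that of Refs. [2,4]. Its nodes are $x_i=\varphi^{ih}(x_0)$, $0\le i<N$, and they are processed in any order. At its turn, $x_i$ *chooses* the $k$ nearest nodes $x_j$ that satisfy $|i-j|>w$ and are not yet linked to it. The window $w$ is fixed, ties are broken arbitrarily, and links are undirected. We write $\ell(u,v)$ for graph distance.

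For an invariant probability measure $\kappa$ on $\Lambda$, let $H(\kappa)$ be its entropy, and let $\lambda_+(\kappa)>0>-\lambda_-(\kappa)$ be its mean unstable and stable Lyapunov exponents. Define
$$\beta(s)=\max_\kappa\frac{H(\kappa)-\lambda_+(\kappa)+s\lambda_-(\kappa)}{\lambda_+(\kappa)+2\lambda_-(\kappa)},\qquad D(\kappa)=2+\frac{\lambda_+(\kappa)}{\lambda_-(\kappa)}.\tag{1}$$
A closed orbit $O$ is identified with its invariant measure. For $q\ne1$, the Rényi dimensions are defined by
$$\int\mu(B(x,r))^{q-1}d\mu(x)=r^{(q-1)D_q+o(1)}.$$
Put $D_1=D(\mu)$ and $D_\infty=\inf_O D(O)$. Finally, let $\rho(x)$ be the least $r$ with $N\mu(B(x,r))\ge1$.

Constants $c,C$, and those implicit in $\asymp$, do not depend on $N$ or $k$. The symbol $\lessapprox$ means inequality up to a factor $C'(\log N)^{C'}$, where $C'$ may also depend on $k$. The symbol $\approx$ means that this holds in both directions.

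**Theorem.** *Assume (H1) and (H2). There is $k_0$ such that, for every fixed $k\ge k_0$ and $\mu$-almost every $x_0$, the following hold as $N\to\infty$.*

*(i) The largest component $\mathcal C$ has $\approx N$ nodes, and every other component has $\lessapprox1$ nodes. Averaged over $x_0$, $\mathbb E|\mathcal C|\ge(1-Ce^{-ck})N$.*

*(ii) For every $s>0$,*
$$\frac1{|\mathcal C|^2}\sum_{u,v\in\mathcal C}\ell(u,v)^s\approx N^{\beta(s)},$$
*and $\beta(s)$ is the unique solution of $\beta D_{1+\beta}=s$. In particular, with $\beta=\beta(1)$, the average path length on $\mathcal C$ satisfies*
$$L(N)\approx N^\beta,\qquad \beta D_{1+\beta}=1,\qquad \frac13<\frac1{D_1}\le\beta<\frac12.\tag{2}$$
*Moreover, $\beta>1/D_1$ unless $D(O)$ is the same for all closed orbits.*

*(iii) For every $\eta>0$, all but a vanishing fraction of pairs in $\mathcal C$ satisfy $N^{1/D_1-\eta}\le\ell(u,v)\le N^{1/D_1+\eta}$. The diameter of $\mathcal C$ is $N^{1/D_\infty+o(1)}$.*

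*(iv) Fix a small $r>0$. Uniformly in $u\in\mathcal C$, the least number of links needed to leave $B(u,r)$ from $u$ is $\approx1/\rho(u)$. For the node of $\mathcal C$ nearest to a point of a closed orbit $O$, this number is $\approx N^{1/D(O)}$.*

### A. Geometry of the attractor

#### 1. Sheets and gaps

We use four standard properties of hyperbolic attractors [13,17,18].

**(G1) Product structure.** For some $r_0>0$, every ball $B(x,3r_0)$ lies in a chart that is uniformly bi-Lipschitz to a square times a compact set $K\subset\mathbb R$. In its coordinates $(y_1,y_2,\xi)$, the *sheets* $\xi=\text{const}$ are local weak unstable manifolds. The sets $y_1=\text{const}$ lie in local weak stable manifolds, and $y_2$ is flow time. The measure $\mu$ is comparable to the product of area and a measure on $K$.

**(G2) Gaps.** Every interval $I$ contains an interval of length $c|I|$ disjoint from $K$.

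**(G3) Mass of balls.** If an orbit segment ending at $x$ has stable contraction factor $a$ and unstable expansion factor $1/b$, then $\mu(B(x,a))\asymp a^2b$.

**(G4) Coding.** The flow is coded by a suspension over a transitive subshift of finite type. The shift is denoted by $\sigma$, and the Hölder map to the cross-sections by $\pi$. The measure $\mu$ is the suspension of a Gibbs measure $\nu$. Thus $\nu[\mathbf i]\asymp b(\mathbf i)$ for admissible words, where $a(\mathbf i)$ and $b(\mathbf i)$ are the factors along an orbit segment with itinerary $\mathbf i$.

The Lipschitz property in (G1) uses that both invariant bundles are one-dimensional. Property (G2) holds at unit scale because $\Lambda$ has empty interior, and at smaller scales by bounded distortion. For (G3), the points that shadow the segment form a box of transverse width $\asymp a$ and measure $\asymp b$, and one then applies (G1).

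These properties give $\alpha>2$ such that
$$c\,(r'/r)^2\le\frac{\mu(B(x,r'))}{\mu(B(x,r))}\le C(r'/r)^\alpha,\qquad r\le r'\le\operatorname{diam}\Lambda.\tag{3}$$
In particular, $cN^{-1/2}\le\rho\le CN^{-1/\alpha}$. For points within distance $r_0$ of each other, (G1) and (3) give
$$\mu(B(x,r))\asymp\mu(B(x',r))\quad\text{if }|\xi(x)-\xi(x')|\le r.\tag{4}$$
Hence $\rho$ changes by at most a bounded factor along a weak unstable curve of bounded length.

#### 2. Moments of the neighbor radius

**Lemma 1.** *For every real $s$, $\int\rho^{-s}d\mu\asymp N^{\beta(s)}$. The number $\beta(s)$ is the unique solution of $\beta D_{1+\beta}=s$, and $\beta'(0)=1/D_1$. The inequalities for $\beta$ in Theorem (ii) hold. Finally, $\rho\asymp N^{-1/D(O)}$ on each closed orbit $O$, and $\rho\ge cN^{-1/D_\infty}$ everywhere.*

*Proof.* By the variational principle, (1) says that the potential with weights $b^{1+\beta(s)}a^{2\beta(s)-s}$ has zero pressure. Its Gibbs measure $\nu_s$ therefore satisfies [17]
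$$\nu_s[\mathbf i]\asymp b\,a^{-s}(a^2b)^{\beta(s)}.\tag{5}$$

Read each itinerary backwards until $a^2b\le1/N$ for the first time. The resulting cylinders partition the shift space. On each of them, $a^2b\asymp1/N$ and $\rho\asymp a$, by (G3) and (3). Summing (5) over the partition gives
$$\int\rho^{-s}d\mu\asymp\sum b\,a^{-s}\asymp N^{\beta(s)}.$$
Stopping instead when $a\le r$ gives $\int\mu(B(x,r))^{\beta(s)}d\mu\asymp r^s$. Thus $\beta(s)D_{1+\beta(s)}=s$.

By (1), $\beta(\cdot)$ is a maximum of affine functions whose slopes $1/D(\kappa)$ lie in a compact subset of $(0,1/2)$. It is therefore an increasing bijection of $\mathbb R$, which proves uniqueness. Since $H\le\lambda_+$, with equality only for $\mu$, we get $\beta(0)=0$ and $1/D_1\le\beta(1)<1/2$. Differentiating the pressure equation gives $\beta'(0)=1/D_1$.

By (G3) and the ergodic theorem, $D_1$ is the pointwise dimension of $\mu$ almost everywhere. By (G2), $\dim_HK<1$. Hence $D_1<3$.

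If $\beta(1)=1/D_1$, then $\mu$ attains the maximum in (1) at $s=1$. Uniqueness of equilibrium states gives $\nu_1=\nu$, so $(a^2b)^{\beta(1)}\asymp a$ for all words. Repeating a periodic word then gives $D(O)=1/\beta(1)$ for every $O$.

On a closed orbit, $a^2b\asymp a^{D(O)}$. Every word can be made periodic by adding boundedly many symbols, so $a^2b\le Ca^{D_\infty}$ always. These two estimates give the last assertions. ∎

#### 3. A metric adapted to the density

Set $m=\epsilon k$, where $\epsilon>0$ is a small constant chosen below, and assume $m\ge1$. By (3), the expression $\mu(B(x,d(x,y)))+\mu(B(y,d(x,y)))$ satisfies the triangle inequality up to a constant factor. A sufficiently small power of any such quasi-metric is comparable to a metric [14]. After rescaling, we obtain a constant $Q$ and a metric $\delta$ with
$$m\,\delta(x,y)^Q\asymp N\mu(B(x,d(x,y))).\tag{6}$$

Write $\mathcal B(x,R)$ for closed $\delta$-balls. We only need radii $1/2\le R\lessapprox1$. By (3) and (6), each such ball lies between two concentric $d$-balls of comparable radii. For large $N$, these radii lie between $1/N$ and $\frac12N^{-1/(2\alpha)}$. Moreover,
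$$N\mu(\mathcal B(x,R))\asymp mR^Q,\qquad d(x,y)\le d(x,z)\ \Rightarrow\ \delta(x,y)\le C_1\delta(x,z),\tag{7}$$
with $C_1\ge1$.

Because sheets are two-dimensional, there is a constant $C_2\ge1$ with the following property.

**Detour property.** *A curve in $\Lambda$ with endpoints outside $\mathcal B(p,C_2R)$ can be made to avoid $\mathcal B(p,R)$ by replacing parts of it with arcs in $\mathcal B(p,C_2R)\setminus\mathcal B(p,R)$.*

Indeed, (G1), (3) and (6) provide an open box $V$, a disc times an interval of $K$, with $\mathcal B(p,R)\subset V\subset\overline V\subset\mathcal B(p,C_2R)$. By compactness, only finitely many excursions of the curve into $V$ meet $\mathcal B(p,R)$. Each stays in one sheet, since $K$ is totally disconnected. Replace it with an arc of the boundary circle of the disc in that sheet.

### B. Degrees and node counts

#### 1. Vertex degree

**Lemma 2.** *Every degree is at most $Ck$. If $u$ chooses $v$, at most $Ck$ nodes are strictly closer to $u$ than $v$ is. Conversely, $u$ and $v$ are linked if their time indices differ by more than $w$ and $B(u,d(u,v))$ contains at most $k$ nodes.*

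*Proof.* The nodes are distinct by (H2). Cover $\mathbb R^{d_e}$ by a fixed number of cones with apex $v$ and angular diameter less than $60^\circ$. Let $u_1,\dots,u_n$ be the nodes in one cone that choose $v$, ordered by increasing distance from $v$.

For $i<j$, the cosine rule gives $d(u_j,u_i)<d(u_j,v)$. Hence $u_i$ and $u_j$ are linked unless the time window excludes the pair. At most $nw$ pairs are excluded, and these nodes choose $nk$ links in total. Thus $\binom n2-nw\le nk$, or $n\le2k+2w+1$. This bounds the degrees.

If $u$ chooses $v$, every strictly closer node outside the time window is a neighbor of $u$. This gives the second assertion. If the last assertion failed, all $k$ choices of $u$ would lie in $B(u,d(u,v))$, together with $u$ and $v$, which is impossible. ∎

#### 2. Visits to small sets

From now on, $x_0$ is distributed according to $\mu$ and $N$ is large.

**Lemma 3.** *Consider finitely many $d$-balls $B$ of radii at least $1/N$, whose union has diameter at most $N^{-1/(2\alpha)}$. Let $Y$ be the number of nodes in the union, and put $\bar Y=N\sum_B\mu(B)$. Then*
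$$\mathbb Ee^{Y/3}\le e^{C\bar Y}.$$
*If the balls are disjoint, then also $\mathbb Ee^{-Y}\le e^{-c\bar Y}$.*

*Proof. Step 1: there are no fast returns.* The closing lemma [18] states that if $t$ is large and $d(\varphi^tx,x)$ is small, then some period lies within $Cd(\varphi^tx,x)$ of $t$. Together with (H2), and compactness for bounded $j$, it gives
$$d(\varphi^{jh}x,x)\ge e^{-Cj}\qquad(x\in\Lambda,\ j\ge1).\tag{8}$$
So two visits to a set of diameter $CN^{-1/(2\alpha)}$ are at least $c\log N$ steps apart.

*Step 2: unstable arcs equidistribute.* Fix a small $r_1$ and a Riemannian metric in which unstable arcs expand monotonically. A *standard arc* $W$ is a strong unstable arc of length in $[r_1,2r_1]$, equipped with its conditional SRB probability $\mathbb P_W$. This probability has density $\asymp1$ with respect to length. The measure $\mu$ is a mixture of standard arcs, and forward images of standard arcs can be cut into standard arcs [19].

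We claim that, for $r\ge1/(3N)$ and $t\ge C\log N$,
$$\mathbb P_W(\varphi^tx\in B(z,r))\asymp\mu(B(z,r)).\tag{9}$$
In a chart, $W$ is a Lipschitz graph $y_2=\psi(y_1)$, $\xi=\xi_0$, over an interval $I$. Prolong it slightly and put
$$f=\chi(y_1)\,\big(1-N^2|y_2-\psi(y_1)|\big)_+\big(1-N^2|\xi-\xi_0|\big)_+,$$
where $\chi$ is a cutoff with bounded Lipschitz norm and integral $\asymp1$. Then $\|f\|_{\rm Lip}\le CN^2$ and $\int f\,d\mu\ge N^{-C}$.

Under the normalized measure $f\mu$, the coordinate $y_1$ has density $\asymp\chi$, by (G1). A point in the support of $f$ shares a local weak stable manifold with the point of the arc having the same $y_1$. Their forward orbits therefore stay within $CN^{-2}$ of each other.

For the upper bound in (9), take $\chi\ge1_I$, and a bump $g$ equal to one on $B(z,2r)$ and supported in $B(z,3r)$. For the lower bound, take $\chi\le1_I$, and $g$ equal to one on $B(z,r/4)$ and supported in $B(z,r/2)$. The probability in (9) is then bounded above or below, respectively, by a constant times
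$$\frac{\int f\,(g\circ\varphi^t)\,d\mu}{\int f\,d\mu}=\int g\,d\mu+O(N^Ce^{-ct}),$$
where we used (H1). By (3), this proves (9).

*Step 3: exponential moments.* Let $n=\lceil C\log N\rceil$ with $C$ large. Represent the law of $x_{-n}$ as a mixture of standard arcs, and cut the image into standard arcs after each step. Let $\mathcal F_i$ record the arcs containing the orbit up to step $i$. Given $\mathcal F_i$, the point $x_i$ has the law of its standard arc.

Backward contraction gives an $\mathcal F_{i+n}$-measurable point $\hat x_i$ within $N^{-2}$ of $x_i$. Let $Y_l^+$ count the indices $i<N$ in $[ln,(l+1)n)$ for which $\hat x_i$ lies in the union of the doubled balls. Define $Y_l^-$ in the same way with the halved balls. Then $\sum_lY_l^-\le Y\le\sum_lY_l^+$.

The variables $Y_l^\pm$ are $\mathcal F_{(l+2)n}$-measurable, and by Step 1 they are bounded by a constant. Hence $e^{Y_l^+}\le1+CY_l^+$ and $e^{-Y_l^-}\le1-cY_l^-$. By (9),
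$$\mathbb E\big[e^{Y_l^+}\mid\mathcal F_{(l-1)n}\big]\le1+\frac{Cn\bar Y}N,\qquad \mathbb E\big[e^{-Y_l^-}\mid\mathcal F_{(l-1)n}\big]\le1-\frac{cn\bar Y}N.$$
The second bound applies to complete blocks and disjoint balls.

These estimates can be multiplied along each residue class of $l$ modulo $3$. A single class gives the bound on $\mathbb Ee^{-Y}$. Hölder's inequality over the three classes gives the bound on $\mathbb Ee^{Y/3}$. ∎

### C. Multiscale structure of the defects

With $k$ fixed, we must allow for regions that contain too few or too many nodes. We now show that paths can go around them at polylogarithmic cost.

#### 1. Good and bad sites

Choose a maximal set of *sites* in $\Lambda$ at mutual $\delta$-distance greater than $1$. Their unit balls cover $\Lambda$. By (7), there are at most $CN/m$ sites, and a ball of radius $R\ge1$ contains at most $CR^Q$ of them.

Put $A=4+8C_1$. Call a site $p$ *good* if $\mathcal B(p,1)$ contains at least $c_1m$ nodes and $\mathcal B(p,A)$ contains at most $k$ nodes. Otherwise call it *bad*. Lemma 2, (7) and (8) give
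$$p\text{ good}\quad\Longrightarrow\quad\text{all nodes in }\mathcal B(p,4)\text{ are pairwise linked}.\tag{10}$$

Take $n$ sites in a ball of radius $\lessapprox1$. Apply Lemma 3 to disjoint $d$-balls inside the sets $\mathcal B(p,1/2)$. The probability that all $n$ sites violate the first condition is at most $e^{c_1mn-cmn}$.

Next apply Lemma 3 to $d$-balls containing the sets $\mathcal B(p,A)$. These sets have bounded overlap, so the probability that all $n$ sites violate the second condition is at most $e^{Cmn-ckn}$.

Fix $c_1$ and $\epsilon$ so small that both exponents are negative. Among $n$ bad sites, at least half violate the same condition. Summing over subsets gives
$$\mathbb P(\text{all }n\text{ sites are bad})\le(Ce^{-ck})^n.\tag{11}$$

Since $m=\epsilon k$, there is also an integer $C_3$, independent of $k$, with the following property. A set containing at most the $Ck$ nodes allowed by Lemma 2 contains the unit balls of at most $C_3$ good sites.

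Define
$$E=C_1(30C_3+11),\qquad F=5C_2+1,\qquad M=2(F+2E+5),\qquad R_j=M^j.$$
Let $J$ be the least integer with $2^J\ge\log N$, so that $R_J\lessapprox1$. Let $Z_0$ be the set of bad sites, and put
$$Z_{j+1}=\{p\in Z_j:\ 4R_j<\delta(p,p')\le R_{j+1}\text{ for some }p'\in Z_j\}.$$
Thus, if $p\in Z_j\setminus Z_{j+1}$, every point of $Z_j$ is either within $4R_j$ of $p$ or farther than $R_{j+1}$ from it. We call such a $p$ *isolated*.

Let $\Omega_N$ be the event that $Z_J$ is empty and the unit ball of every site contains at most $12\log N$ nodes.

**Lemma 4.** *There is $\theta=Ce^{-ck}$ such that $\mathbb P(p\in Z_j)\le\theta^{2^j}$ for all $j\le J$. For $k\ge k_0$ and large $N$, $\mathbb P(\Omega_N)\ge1-2N^{-2}$.*

*Proof.* By induction, membership of $p$ in $Z_j$ is witnessed by $2^j$ distinct bad sites in $\mathcal B(p,2R_j)$. The witnesses for $p$ and $p'$ are disjoint because $\delta(p,p')>4R_j$.

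Let $T_j$ be the largest number of possible witness sets for a given site. Then $T_0=1$ and $T_{j+1}\le CR_{j+1}^QT_j^2$. Therefore
$$2^{-j}\log T_j\le\sum_{i\ge1}2^{-i}\log(CM^{iQ})<\infty.$$
A union bound and (11) prove the first assertion.

Choose $k_0$ so that $\theta\le e^{-3}$ and there are at most $N$ sites. Then $\mathbb P(Z_J\ne\emptyset)\le N^{-2}$. By Lemma 3, a given unit ball contains more than $12\log N$ nodes with probability at most $e^{Cm}N^{-4}$. ∎

By the Borel–Cantelli lemma, $\Omega_N$ holds for all large $N$ almost surely. We work on this event from now on.

#### 2. Clean points

Call $z\in\Lambda$ *clean* if $\delta(z,Z_j)>FR_j$ for all $j\le J$. A *core node* is a node within $\delta$-distance $2$ of a clean point. Every clean point has such a node, since it lies in the unit ball of a good site.

A *chain* is a finite sequence in $\Lambda$ whose successive points are either linked nodes or at $\delta$-distance at most $1$.

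**Lemma 5.** *Every link has $\delta$-length at most $R_J$. Every chain, and hence every curve, of $\delta$-diameter at least $R_J$ contains a clean point.*

*Proof.* We first show, for $j<J$, that $p\in Z_{j+1}$ whenever all sites in $\mathcal B(p,9R_j)$ are bad. Since $\Lambda$ is connected, there is a site $p'$ with $5R_j\le\delta(p,p')\le7R_j$. Both $p$ and $p'$ belong to $Z_j$: this is immediate for $j=0$ and follows by induction otherwise. Hence $p\in Z_{j+1}$.

Now suppose that $u$ chooses $v$ and $\delta(u,v)>ER_j$. By (7), every point of $\mathcal B(u,(30C_3+11)R_j)$ is strictly $d$-closer to $u$ than $v$ is. This ball therefore contains the unit balls of at most $C_3$ good sites.

Choose points $z_i$ with $\delta(u,z_i)=30iR_j$ for $0\le i\le C_3$. One of the disjoint balls $\mathcal B(z_i,10R_j)$ contains no good site. A site within distance $1$ of its center then lies in $Z_{j+1}$. We have proved
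$$u\text{ chooses }v\ \text{ and }\ \delta(u,v)>ER_j\quad\Longrightarrow\quad\delta(u,Z_{j+1})\le R_{j+1}.\tag{12}$$
Taking $j=J-1$ proves the first assertion.

For the second, descend through $j=J-1,\dots,0$. Suppose that a chain has diameter at least $R_{j+1}$ and stays farther than $FR_i$ from $Z_i$ for all $i>j$. By (12), its steps are at most $ER_j$. If it also stays farther than $FR_j$ from $Z_j$, keep it.

Otherwise it comes within $FR_j$ of some $p\in Z_j$, which must be isolated. The chain also reaches distance at least $R_{j+1}/2$ from $p$. It therefore has a subchain in the annulus
$$(F+4)R_j<\delta(\cdot,p)<R_{j+1}/2$$
of diameter at least $(M/2-F-4-2E)R_j=R_j$. By isolation, this subchain stays farther than $FR_j$ from $Z_j$. The subchain left after the step $j=0$ consists of clean points. ∎

#### 3. From curves to network paths

For a curve $\gamma$ in $\Lambda$, let $|\gamma|$ be the least number of balls $B(x,\rho(x))$ that cover it.

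**Lemma 6.** *Let $z,z'$ be clean, and let $\gamma$ join $\mathcal B(z,1)$ to $\mathcal B(z',1)$. Any nodes $u\in\mathcal B(z,2)$ and $v\in\mathcal B(z',2)$ satisfy $\ell(u,v)\lessapprox|\gamma|$.*

*Proof.* The endpoints of $\gamma$ are farther than $5C_2R_j$ from $Z_j$ for every $j$. We modify the curve for $j=J-1,\dots,0$.

Suppose that it stays farther than $R_{j+1}$ from $Z_{j+1}$, as it does initially. Every $p\in Z_j$ within $R_j$ of the curve is then isolated. For each such $p$ in turn, apply the detour property with $R=5R_j$. By isolation, all new arcs are farther than $R_j$ from $Z_j$. After these replacements, the same is true of the whole curve. The new curve lies within $R_{j+1}$ of the old one.

The final curve has the original endpoints, lies within $2R_J$ of $\gamma$, and stays farther than $1$ from all bad sites. The sites whose unit balls meet it are therefore good, and there are at most $CR_J^Q|\gamma|$ of them.

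By connectedness, a sequence of these balls leads from one endpoint to the other, without repetition and with successive balls intersecting. Choose a node in each. By (10), successive nodes are equal or linked. The same holds for $u$ and the first node, and for $v$ and the last. ∎

## III. Scaling of the network characteristics

### A. Global network characteristics

#### 1. Giant component

To apply Lemma 6 we need curves that do not favor dense sheets. We obtain them by concatenating itineraries, as in routing on a de Bruijn graph.

**Lemma 7.** *For almost every pair $(x,y)$ there is a curve $\gamma_{x,y}$ from $x$ to $B(y,1/N)$ such that $|\gamma_{x,y}|\lessapprox N^{1/D_\infty}$ and*
$$\iint|\gamma_{x,y}|^s\,d\mu(x)\,d\mu(y)\lessapprox N^{\beta(s)}\qquad(s>0).$$

*Proof.* Write $x=\varphi^t\pi(\omega)$ and $y=\varphi^{t'}\pi(\omega')$, with $t,t'$ bounded. Under $\mu\times\mu$, the itineraries are independent and have laws at most $C\nu$. Let $n=\lceil C\log N\rceil$, and define an admissible sequence $\zeta$ by
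$$\zeta_j=\omega_j\quad(j\le0),\qquad \zeta_{g+n+j}=\omega'_j\quad(j\ge-n).$$
The remaining $g-1$ symbols form a fixed connecting word between $\omega_0$ and $\omega'_{-n}$. By transitivity, $1\le g\le g_0$ for a constant $g_0$.

The curve follows the flow from $x$ back to $\pi(\omega)$. It then moves to $\pi(\zeta)$, which lies in the same sheet because the two pasts agree. Finally, it follows the flow to $\varphi^{t'}\pi(\sigma^{g+n}\zeta)$. Hölder continuity places this point within $1/N$ of $y$.

By (4),
$$|\gamma_{x,y}|\le C\sum_{j=0}^{n+g_0}\rho(\pi\sigma^j\zeta)^{-1}.$$
Lemma 1 now gives the pointwise bound.

The Gibbs property gives $\nu[\mathbf i]\nu[\mathbf i']\le C\nu[\mathbf i\,\mathbf c\,\mathbf i']$ whenever the concatenation is admissible and $\mathbf c$ has bounded length. Summing over $g$ shows that the law of $\zeta$ is at most $C\nu$. Shift invariance then yields
$$\iint|\gamma_{x,y}|^s\,d\mu\,d\mu\le C(n+g_0+1)^{s+1}\int\rho^{-s}d\mu,$$
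and Lemma 1 completes the proof. ∎

For each core node $u$, choose a clean point $z_u\in\mathcal B(u,2)$ and put $V_u=\mathcal B(z_u,1/2)$. Points at $d$-distance at most $1/N$ have $\delta$-distance $o(1)$, by (3) and (6). Lemmas 6 and 7 therefore give
$$\ell(u,v)\lessapprox|\gamma_{x,y}|\quad\text{for almost every }(x,y)\in V_u\times V_v.\tag{13}$$

Thus all core nodes lie in one component $\mathcal C$. By Lemma 5, every other component has $\delta$-diameter less than $R_J$, and so contains $\lessapprox1$ nodes.

Starting from any point of $\Lambda$, follow a curve in its sheet until it reaches $\delta$-distance $R_J$. This curve contains a clean point. Hence the balls $\mathcal B(u,2R_J)$, $u\in\mathcal C$, cover $\Lambda$. They have measure $\approx1/N$ and overlap multiplicity $\lessapprox1$.

On each of these balls, $\rho\approx\rho(u)$. Indeed, $\delta(x,y)\lessapprox1$ implies $d(x,y)\lessapprox\rho(x)$, and $\rho(y)\le\rho(x)+d(x,y)$ always. Lemma 1 now gives
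$$\sum_{u\in\mathcal C}\rho(u)^{-s}\approx N^{1+\beta(s)}\qquad(s\in\mathbb R).\tag{14}$$
In particular, $|\mathcal C|\approx N$. The same covering and (3) show that, for every node $u$,
$$\#\{v\in\mathcal C:d(u,v)\ge c\}\approx N,\qquad \#\big(\mathcal C\cap B(u,r)\big)\lessapprox Nr^2\quad(r\ge N^{-1/(2\alpha)}).\tag{15}$$

It remains to bound $\mathbb E|\mathcal C|$. By Lemma 4, the probability that the unit ball of a given site contains a point that is not clean is at most
$$\sum_jCR_j^Q\theta^{2^j}\le C\theta.$$
By Lemma 3, the number of nodes in that ball has second moment at most $Cm^2$. Apply the Cauchy–Schwarz inequality and sum over the at most $CN/m$ sites. The expected number of nodes that are not clean is at most $C\sqrt\theta\,N$. On $\Omega_N$, every clean node belongs to $\mathcal C$. This proves (i).

#### 2. Average path length

*Upper bound.* For $u\in\mathcal C$, take a shortest network path from $u$ to the complement of $\mathcal B(u,R_J)$. By Lemma 5, it stays in $\mathcal B(u,2R_J)$ and contains a clean node $u^*$. Hence $\ell(u,u^*)\lessapprox1$, and each core node serves as $u^*$ for $\lessapprox1$ nodes.

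The sets $V_u$ have measure at least $c/N$ and overlap multiplicity $\lessapprox1$. Raise (13) to the power $s$, average over $V_u\times V_v$, and sum over core nodes. This gives
$$\sum_{u,v\in\mathcal C}\ell(u,v)^s\lessapprox N^2\iint|\gamma_{x,y}|^s\,d\mu\,d\mu\lessapprox N^{2+\beta(s)}.$$

*Lower bound.* A path could save links by drifting to a sparse sheet, where links are long. The gaps prevent this.

**Lemma 8.** *For all nodes $u,v$, we have $d(u,v)/\rho(u)\lessapprox\ell(u,v)$.*

*Proof.* Put $t=R_J^Q\rho(u)$, which tends to zero. In a chart around $u$, (G2) gives a gap of length $ct$ in each of the intervals $[\xi(u)-t,\xi(u)]$ and $[\xi(u),\xi(u)+t]$.

Let $y\in B(u,r_0)$ be a node between the two gaps. By (3) and (4),
$$N\mu(B(y,t))\ge cR_J^{2Q}.$$
If $y'$ is linked to $y$, then Lemma 5 and (6) give
$$N\mu(B(y,d(y,y')))\le CmR_J^Q.$$
Since $R_J\to\infty$, (3) implies $d(y,y')=o(t)$, uniformly. Thus $y'$ lies in the chart and between the same two gaps.

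Consequently, until a path from $u$ has left $B(u,r_0)$, every step has $d$-length at most $t$. Therefore $\ell(u,v)\ge\min\{d(u,v),r_0\}/t\ge c\,d(u,v)/t$. ∎

Lemma 8, (14) and (15) give
$$\sum_{u,v\in\mathcal C}\ell(u,v)^s\gtrapprox N\sum_{u\in\mathcal C}\rho(u)^{-s}\approx N^{2+\beta(s)}.$$
The two bounds match. Together with Lemma 1, they prove (ii).

#### 3. Typical path length and diameter

Fix a small $\eta>0$. By (ii) and Markov's inequality, the fraction of pairs with $\ell>N^{1/D_1+\eta}$ is
$$\lessapprox N^{\beta(s)-s/D_1-s\eta}.$$
This tends to zero for small $s>0$, because $\beta(0)=0$ and $\beta'(0)=1/D_1$.

Applying (14) with a small negative $s$ shows in the same way that all but a vanishing fraction of nodes have $\rho(u)\le N^{-1/D_1+\eta/3}$. By (15), all but a vanishing fraction of pairs have $d(u,v)\ge N^{-\eta/3}$. Lemma 8 gives $\ell(u,v)\ge N^{1/D_1-\eta}$ for pairs satisfying both conditions.

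The diameter is $\lessapprox N^{1/D_\infty}$ by (13), Lemma 7 and the bound $\ell(u,u^*)\lessapprox1$. Conversely, for each closed orbit $O$, some $u\in\mathcal C$ lies within $\delta$-distance $2R_J$ of $O$. It has $\rho(u)\approx N^{-1/D(O)}$. By Lemma 8 and (15), the diameter is $\gtrapprox N^{1/D(O)}$. Letting $D(O)$ approach its infimum proves (iii).

### B. Local network characteristics

Fix $r\le r_0/3$ and $u\in\mathcal C$. By Lemma 8, leaving $B(u,r)$ takes $\gtrapprox1/\rho(u)$ links.

For the reverse bound, first go to the clean node $u^*$. In its sheet, take a straight segment $\gamma$ from $u^*$ to a point at $d$-distance $3r$. By (4), $|\gamma|\le C/\rho(u^*)\lessapprox1/\rho(u)$.

By Lemma 5, the final part of the segment, outside $B(u^*,2r)$, contains a clean point. Lemma 6 joins $u^*$ to a core node next to that point in $\lessapprox1/\rho(u)$ links. For large $N$, this node lies outside $B(u,r)$.

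Finally, let $u$ be the node of $\mathcal C$ nearest to $x\in O$. By (7), $\delta(x,u)\le2C_1R_J$. Hence $\rho(u)\approx\rho(x)\asymp N^{-1/D(O)}$. This proves (iv) and completes the proof of the Theorem. ∎

In terms of Floquet exponents, the local exponent at $O$ is $\lambda_-(O)/(\lambda_+(O)+2\lambda_-(O))$. Orbits whose instability is weak relative to their contraction thus take the most links to leave, and they determine the diameter.

## IV. Comparison with periodic time series

Consider a limit cycle of period $T$, sampled so that $h/T$ is an irrational number with bounded partial quotients. Successive nodes along the cycle are then at distance $\asymp1/N$.

For a fixed, sufficiently large $k$ and large $N$, Lemma 2 shows that successive nodes are linked and that every link has length at most $Ck/N$. Hence $cN/k\le L(N)\le N$, and the exponent is $1$. This agrees with the periodic fits of Ref. [4]. By (2), it exceeds every chaotic exponent covered by the Theorem by more than $1/2$.

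Of the two chaotic fits in Ref. [4], $0.43$ lies in $(1/3,1/2)$ and $0.67$ does not. The Rössler system is outside the uniformly hyperbolic setting, so the Theorem neither confirms nor refutes either fit. It does show that $0.67$ cannot be a limiting exponent under our hypotheses.

## V. Conclusions

For exponentially mixing hyperbolic strange attractors in three dimensions, the average path length of the phase space network has a limiting exponent, given by $\beta D_{1+\beta}=1$. It does not depend on the embedding, the admissible sampling step, the time window, the processing order or $k\ge k_0$. The typical distance, the average distance and the diameter have exponents
$$\frac1{D_1}\le\frac1{D_{1+\beta}}\le\frac1{D_\infty},$$
and the moments of the graph distance determine $D_q$ for every $q>1$.

The constant $k_0$ is not explicit, so the proof does not establish the result for the value $k=4$ used in Ref. [4]. The logarithmic factors are not determined, and nonuniformly hyperbolic attractors and noisy observations are not treated.
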